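\documentclass[11pt]{amsart}

\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calU}{\mathcal{U}}

\begin{document}

\title[Eigenvalues of generalized Harper operators]
{A short proof that generalized Harper operators have algebraic eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\calK$ be the smallest class of groups that contains all free groups
and all amenable groups and is closed under directed unions and extensions
with amenable quotient. We give a short proof that, for $G\in\calK$ and any
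algebraic multiplier $\sigma$, a square matrix over the twisted group algebra
$\Qbar(G,\sigma)$ has only algebraic eigenvalues on $l^2(G)^d$. This contains
the theorem of Dodziuk, Mathai and Yates, who assumed that $\sigma$ is
rational or that $G$ is a finitely generated amenable group, a free group or a
surface group. The proof consists of two applications of the rank--nullity
formula, one on a tree and one on a F\o{}lner set.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the point spectrum of matrices over twisted
group algebras. The motivating examples are the Harper operator and the
discrete magnetic Laplacian of Sunada \cite{Sun}, which model an electron on
a periodic graph in a magnetic field. The field is recorded by a
multiplier $\sigma$ on the symmetry group $G$. One calls $\sigma$
\emph{algebraic} if its values lie in the field $\Qbar\subset\C$ of algebraic
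numbers, and \emph{rational} if $\sigma^n=1$ for some $n\geq1$.

As in \cite{DMY}, let $\calK$ be the smallest class of groups that contains
all free groups and all amenable groups and is closed under directed unions and
extensions with amenable quotient. We prove the following theorem, whose
notation is explained in section \ref{sec:dim}.

\begin{theorem}[Theorem \ref{thm:K}, Remark \ref{rem:surface}]
\label{thm:main}
Let $G\in\calK$; in particular, $G$ may be any amenable group, free group or
surface group. Let $\sigma$ be an algebraic multiplier on $G$. Then every
eigenvalue on $l^2(G)^d$ of a matrix $A\in M_d(\Qbar(G,\sigma))$ is
algebraic. The same holds for every finite sum $\sum_g w_gM_g$ of magnetic
translations with weights $w_g\in M_d(\Qbar)$.
\end{theorem}

Self-adjointness is not assumed. The main theorem of Dodziuk, Mathai and
Yates \cite[Theorem 1.1]{DMY} consists of two special cases: that in which
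$G$ is a finitely generated amenable group, a free group or a surface group,
and that in which $G\in\calK$ and $\sigma$ is rational.

The untwisted question was raised in \cite{DLMSY} and settled there for
amenable groups, free groups and Linnell's class. The proof for free groups
rests on Linnell's solution \cite{Lin} of the Atiyah conjecture for those
groups and on division rings of affiliated operators. The argument of
\cite{DMY} takes these results as input. It treats rational multipliers by
passing to a central extension of $G$, which must be shown to lie in $\calK$.
It treats surface groups by using the Abel--Jacobi map to replace $\sigma$
with a multiplier pulled back from the abelianization. The untwisted theorem
has since been extended to sofic groups by Thom \cite{Thom}, through
diophantine approximation, and in a stronger form by Jaikin-Zapirain
\cite{JZ}. See also \cite[Section 8]{GoG}, where algebraicity is derived from
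Galois invariance of ranks in a study of the Atiyah conjecture for graphs of
groups.

None of these results is needed here. In section \ref{sec:free} we show, by
cutting an eigenfunction along one edge of the Cayley tree, that an eigenvalue
over a free group is an eigenvalue of an explicit $d\times d$ scalar matrix.
In section \ref{sec:amenable} a F\o{}lner count transfers eigenvalues from a
group to a subgroup. The multiplier is merely restricted in that step, so
central extensions and the geometry of the Jacobian never arise. Both steps
use only the rank--nullity formula, which is proved in section \ref{sec:dim}
from the polar decomposition. The other facts that we quote are F\o{}lner's
criterion and the freeness of the fundamental group of a noncompact surface.

Several of the ideas are borrowed. The F\o{}lner count is that of Elek
\cite{Elek}, carried out relative to a subgroup as in \cite{DLMSY} and
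\cite{DMY}. The reduction to a linear system in section \ref{sec:free} is a
form of Higman's linearization \cite{Hig}. For $\sigma=1$ the statements of
that section follow from \cite{Lin} and also from the work of Mai, Speicher
and Yin \cite{MSY}. The latter is the closest antecedent of our argument: it
studies kernel vectors of linear matrices by means of finite rank commutators,
a device that also underlies Linnell's proof. Our truncation is an elementary
use of the same device, and it avoids inner rank and the theory of full
matrices. For Jacobi operators on universal covering trees, the analogue of
formula \eqref{eq:index} is due to Aomoto \cite{Aom}, and the analogue of
Proposition \ref{prop:free} to Banks, Garza-Vargas and Mukherjee \cite{BGM}.

\section{Magnetic translations and von Neumann dimension}
\label{sec:dim}

A \emph{multiplier} on a discrete group $G$ is a function
$\sigma\colon G\times G\to U(1)$ with $\sigma(1,g)=\sigma(g,1)=1$ and
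\begin{equation}\label{eq:cocycle}
  \sigma(a,b)\sigma(ab,c)=\sigma(b,c)\sigma(a,bc)\qquad(a,b,c\in G).
\end{equation}
Write $v\delta_y\in l^2(G)^d$ for the function with value $v\in\C^d$ at $y$
and $0$ elsewhere. Define unitary operators by
\[
  L_g(v\delta_y)=\sigma(g,y)\,v\delta_{gy},\qquad
  R_g(v\delta_y)=\sigma(y,g)\,v\delta_{yg}.
\]
By \eqref{eq:cocycle},
\begin{equation}\label{eq:relations}
  L_gL_h=\sigma(g,h)L_{gh},\qquad
  L_g^{-1}=\sigma(g,g^{-1})^{-1}L_{g^{-1}},\qquad
  L_gR_h=R_hL_g.
\end{equation}

Throughout, $K$ is a subring of $\C$ containing $1$, and $\calU(K)$ is the
group of units of $K$ of modulus one. The reader may take $K=\Qbar$. If
$\sigma$ has values in $\calU(K)$, then $M_d(K(G,\sigma))$ is the ring of
finite sums
\[
  A=\sum_g A(g)L_g,\qquad A(g)\in M_d(K).
\]

The \emph{magnetic translations}, written $R_g^\sigma$ in \cite{DMY}, are
given by $(M_gf)(x)=\sigma(x,g)f(xg)$. The unitary operator
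$(Jf)(x)=\sigma(x,x^{-1})f(x^{-1})$ satisfies $JL_g=M_gJ$, by
\eqref{eq:cocycle} for the triple $(x,g,g^{-1}x^{-1})$. Hence $\sum w_gM_g$ and
$\sum w_gL_g$ have the same eigenvalues, and we need only consider the latter.

We now recall the von Neumann dimension in the form that we use. Let $E$ be a
closed subspace of $l^2(G)^d$ with orthogonal projection $P_E$, let
$e_1,\dots,e_d$ be the standard basis of $\C^d$, and put
\[
  m_E(y)=\sum_{j=1}^d\|P_E(e_j\delta_y)\|^2\qquad(y\in G).
\]
This function is additive over orthogonal sums, and therefore increases with
$E$. It vanishes at $y$ exactly when every $f\in E$ does.

Given a subgroup $H$ of $G$, call $E$ \emph{$H$-invariant} if $R_hE=E$ for all
$h\in H$. In that case $P_E$ commutes with these $R_h$, so $m_E$ is constant
on each coset $yH$, and we define
\[
  \dim_H E=\sum_{yH\in G/H}m_E(y)\in[0,\infty].
\]
This is zero only for $E=0$. If $X\subset G/H$ is finite and $V\subset\C^d$ is
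a linear subspace, then the $V$-valued functions in $l^2(G)^d$ supported on
the cosets in $X$ form an $H$-invariant subspace with $\dim_H$ equal to
$\#X\cdot\dim V$.

The next lemma is standard, and we include its proof for completeness.

\begin{lemma}[Rank--nullity]\label{lem:rank}
If $B\in M_d(\C(G,\sigma))$ and $E$ is $H$-invariant, then
\[
  \dim_H E=\dim_H(E\cap\ker B)+\dim_H\overline{BE}.
\]
\end{lemma}

\begin{proof}
The operator $BP_E$ commutes with the unitaries $R_h$, $h\in H$, and hence so
does the partial isometry $U$ in its polar decomposition. The initial space of
$U$ is $E_0=E\ominus(E\cap\ker B)$ and its final space is $E_1=\overline{BE}$.
We must show that $\dim_HE_0=\dim_HE_1$. Put
$u(z,y)=\sum_{i,j}|\langle U(e_j\delta_y),e_i\delta_z\rangle|^2$. Then
$u(zh,yh)=u(z,y)$ for $h\in H$, and
\[
  m_{E_0}(y)=\sum_{z\in G}u(z,y),\qquad m_{E_1}(z)=\sum_{y\in G}u(z,y).
\]
So each of the two dimensions is the sum of $u$ over a set of representatives
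for the orbits of the diagonal right action of $H$ on $G\times G$.
\end{proof}

\section{The eigenvalue property}
\label{sec:property}

The property that we propagate through $\calK$ concerns all multipliers at
once.

\begin{definition}
A group $G$ has the \emph{eigenvalue property over $K$} if, for every
multiplier $\sigma$ on $G$ with values in $\calU(K)$ and every $d\geq1$, each
eigenvalue of each $A\in M_d(K(G,\sigma))$ is a root of a monic polynomial
with coefficients in $K$.
\end{definition}

\begin{remark}\label{rem:surface}
The fundamental group $\Gamma$ of a closed surface lies in $\calK$. This is
clear if $\Gamma$ is finite. Otherwise $\Gamma/[\Gamma,\Gamma]$ is infinite,
so $[\Gamma,\Gamma]$ is the fundamental group of a connected noncompact
surface, and every such group is free \cite[Section 4.2.2]{Sti}. Thus $\Gamma$
is an extension of a free group with abelian quotient.
\end{remark}

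\begin{theorem}\label{thm:K}
Every group in $\calK$ has the eigenvalue property over every subring $K$ of
$\C$.
\end{theorem}

Theorem \ref{thm:main} is the case $K=\Qbar$. One may also take for $K$ the
ring of algebraic integers, and then the eigenvalues are algebraic integers.
The proof of Theorem \ref{thm:K} occupies the next two sections.

\section{The case of free groups}
\label{sec:free}

Let $F$ be a free group with a fixed basis and a multiplier $\sigma$. Its
Cayley tree has vertex set $F$ and one edge $\{y,xy\}$ for each $y\in F$ and
each basis element $x$. We begin with operators that are linear in the basis
elements.

\begin{lemma}\label{lem:linear}
Let $x_1,\dots,x_n$ be distinct basis elements and let
$a_0,\dots,a_n\in M_k(\C)$. If
\[
  D=a_0+a_1L_{x_1}+\dots+a_nL_{x_n}
\]
has a nonzero kernel on $l^2(F)^k$, then the matrix $a_0+a_1+\dots+a_n$ is
singular.
\end{lemma}

\begin{proof}
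Since $N=\ker D$ is $F$-invariant, the subspace
$V=\{f(y):f\in N\}$ of $\C^k$ does not depend on $y\in F$. Put
$W=a_1V+\dots+a_nV$. Evaluating the equation $Df=0$ at a vertex shows that
$a_0V\subset W$ as well. Thus the space $l^2(F,V)$ of $V$-valued functions
contains $N$, and $D$ maps it into $l^2(F,W)$.

We claim that the image of $l^2(F,V)$ is dense in $l^2(F,W)$. Fix $i\geq1$ and
$y\in F$. Delete the edge $\{y,x_iy\}$ from the tree, and let $\chi$ be the
indicator function of the component containing $y$. Then
$\chi(z)-\chi(x_jz)$ equals $1$ for $(j,z)=(i,y)$ and $0$ for all other pairs.
So for $f\in N$ we have $\chi f\in l^2(F,V)$ and
\[
  D(\chi f)=D(\chi f)-\chi\,Df=\sigma(x_i,y)\,a_if(y)\,\delta_{x_iy}.
\]
As $i$, $y$ and $f$ vary, these functions span all finitely supported
$W$-valued functions. This proves the claim.

Lemma \ref{lem:rank}, with $H=F$ and $E=l^2(F,V)$, now gives
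\begin{equation}\label{eq:index}
  \dim V-\dim W=\dim_FN>0.
\end{equation}
The matrix $a_0+\dots+a_n$ maps $V$ into $W$, so it is singular.
\end{proof}

\begin{proposition}\label{prop:free}
Every eigenvalue of $A\in M_d(K(F,\sigma))$ is an eigenvalue of a matrix in
$M_d(K)$. In particular, free groups have the eigenvalue property over $K$.
\end{proposition}

\begin{proof}
Let $\pi$ be the unitary representation of $F$ with $\pi(x)=L_x$ for each basis
element $x$. By \eqref{eq:relations}, each $\pi(t)$ is $L_t$ times an element
of $\calU(K)$. We can therefore write $A=\sum_{t\in T}b_t\pi(t)$, where
$b_t\in M_d(K)$ and $T$ is a finite subtree of the Cayley tree containing $1$.

Suppose that $Af=\lambda f$ with $f\neq0$. The functions $f_t=\pi(t)f$,
$t\in T$, form a nonzero solution of the system
\[
  \sum_{t\in T}b_tf_t-\lambda f_1=0,\qquad
  f_{xt}-L_xf_t=0\quad\text{for each edge $\{t,xt\}$ of $T$},
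\]
in which $x$ always denotes a basis element. A finite tree has one more vertex
than it has edges, so the system is square, and Lemma \ref{lem:linear} applies
with $k=d\cdot\#T$. It says that the system obtained by replacing every $L_x$
with $1$ has a nonzero solution $(v_t)_{t\in T}$ in vectors $v_t\in\C^d$. The
edge equations force all the $v_t$ to equal a single vector $v\neq0$. The
remaining equation reads $\bigl(\sum_tb_t\bigr)v=\lambda v$.
\end{proof}

\section{The class $\calK$ and extensions with amenable quotient}
\label{sec:amenable}

One proposition handles both of the closure operations that define $\calK$.
The subgroup in it need not be normal.

\begin{proposition}\label{prop:folner}
Let $A=\sum_{g\in S}A(g)L_g\in M_d(K(G,\sigma))$, where $S\subset G$ is finite
and contains $1$. Let $H$ be a subgroup of $G$ such that
\begin{equation}\label{eq:folner}
  \inf\left\{\frac{\#(SX)}{\#X}:
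  X\subset G/H\text{ finite and nonempty}\right\}=1.
\end{equation}
Then every eigenvalue of $A$ is, for some $n$, an eigenvalue on $l^2(H)^{nd}$
of a matrix in $M_{nd}(K(H,\sigma|_{H\times H}))$.
\end{proposition}

\begin{proof}
Let $\lambda$ be an eigenvalue of $A$, put $B=A-\lambda$, and let $I$ be the
closure of the image of $B$. Since $I$ is $G$-invariant, $m_I$ is a constant
$r$, and $r=d-\dim_G\ker B<d$ by Lemma \ref{lem:rank}. By \eqref{eq:folner}
there is a set $X=\{y_1H,\dots,y_nH\}$ of $n$ distinct cosets with
$r\cdot\#(SX)<dn$.

Let $E\subset l^2(G)^d$ be the space of functions supported on these cosets.
Then $\overline{BE}$ is contained in $I$, and its elements are supported on
the cosets in $SX$. Hence
\[
  \dim_H\overline{BE}\leq r\cdot\#(SX)<dn=\dim_HE.
\]
By Lemma \ref{lem:rank} again, there is a nonzero $f\in E$ with $Af=\lambda f$.

Write $f=\sum_jL_{y_j}f_j$ with $f_j\in l^2(H)^d$, and let $P$ be the
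orthogonal projection of $l^2(G)^d$ onto $l^2(H)^d$. Applying $PL_{y_i}^{-1}$
to the equation $Af=\lambda f$ gives
\[
  \sum_{j=1}^n\bigl(PL_{y_i}^{-1}AL_{y_j}\bigr)f_j=\lambda f_i
  \qquad(i=1,\dots,n).
\]
By \eqref{eq:relations}, $L_{y_i}^{-1}AL_{y_j}$ lies in $M_d(K(G,\sigma))$. On
$l^2(H)^d$, the operator $PL_g$ equals $L_g$ if $g\in H$ and is zero otherwise.
So each operator in parentheses acts on $l^2(H)^d$ as an element of
$M_d(K(H,\sigma|_{H\times H}))$. These are the blocks of the required matrix.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K}]
By the minimality of $\calK$, it suffices to show that the groups with the
eigenvalue property over $K$ include the free and the amenable groups and are
closed under the two operations. Free groups, among them the trivial group,
have the property by Proposition \ref{prop:free}. By Proposition
\ref{prop:folner}, a group $G$ has it provided that, for every finite
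$S\subset G$ containing $1$, some subgroup $H$ with the property satisfies
\eqref{eq:folner}.

If $G$ is a directed union of subgroups with the property, choose one of them,
$H$, that contains $S$. Then $SX=X$ for $X=\{H\}$.

If $H$ is a normal subgroup with the property and $G/H$ is amenable, then
\eqref{eq:folner} holds for every $S$: this is F\o{}lner's criterion
\cite{Fol} for the group $G/H$. Taking $H=1$ shows in particular that all
amenable groups have the property.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aom} K.~Aomoto,
Point spectrum on a quasihomogeneous tree,
{\em Pacific J. Math.} {\bf 147} (1991), 231--242.

\bibitem{BGM} J.~Banks, J.~Garza-Vargas and S.~Mukherjee,
Point spectrum of periodic operators on universal covering trees,
{\em Int. Math. Res. Not.} (2022), no.~22, 17713--17744.

\bibitem{DLMSY} J.~Dodziuk, P.~Linnell, V.~Mathai, T.~Schick and S.~Yates,
Approximating $L^2$-invariants, and the Atiyah conjecture,
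{\em Comm. Pure Appl. Math.} {\bf 56} (2003), 839--873.

\bibitem{DMY} J.~Dodziuk, V.~Mathai and S.~Yates,
Arithmetic properties of eigenvalues of generalized Harper operators on graphs,
{\em Comm. Math. Phys.} {\bf 262} (2006), 269--297; arXiv:math/0311315.

\bibitem{Elek} G.~Elek,
On the analytic zero divisor conjecture of Linnell,
{\em Bull. London Math. Soc.} {\bf 35} (2003), 236--238.

\bibitem{Fol} E.~F\o{}lner,
On groups with full Banach mean value,
{\em Math. Scand.} {\bf 3} (1955), 243--254.

\bibitem{Hig} G.~Higman,
The units of group-rings,
{\em Proc. London Math. Soc.} (2) {\bf 46} (1940), 231--248.

\bibitem{JZ} A.~Jaikin-Zapirain,
The base change in the Atiyah and the L\"uck approximation conjectures,
{\em Geom. Funct. Anal.} {\bf 29} (2019), 464--538.

\bibitem{Lin} P.~A.~Linnell,
Division rings and group von Neumann algebras,
{\em Forum Math.} {\bf 5} (1993), 561--576.

\bibitem{MSY} T.~Mai, R.~Speicher and S.~Yin,
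The free field: realization via unbounded operators and Atiyah property,
{\em J. Funct. Anal.} {\bf 285} (2023); arXiv:1905.08187.

\bibitem{Sti} J.~Stillwell,
Classical topology and combinatorial group theory,
2nd ed., Graduate Texts in Mathematics, 72, Springer, New York, 1993.

\bibitem{Sun} T.~Sunada,
A discrete analogue of periodic magnetic Schr\"odinger operators,
{\em Contemp. Math.} {\bf 173} (1994), 283--299.

\bibitem{Thom} A.~Thom,
Sofic groups and diophantine approximation,
{\em Comm. Pure Appl. Math.} {\bf 61} (2008), 1155--1171.

\bibitem{GoG}
The strong Atiyah conjecture for graphs of groups with arbitrary edge groups,
preprint, arXiv:2612.50377.

\end{thebibliography}

\end{document}
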